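\documentclass[10pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{otherth}{Theorem}
\newtheorem{otherl}[otherth]{Lemma}
\renewcommand{\theotherth}{\Alph{otherth}}

\def\Bn{\mathbb{B}_n}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\a{\alpha}
\def\g{\gamma}
\def\l{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title[Carleson measures and products of functions]
{Carleson measures and products of functions in weighted Bergman spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pau and Zhao characterized the Carleson measures for weighted Bergman spaces on the unit ball by an inequality for products of functions. We give a short proof of their theorem, with equivalence of the best constants, for all exponents and weights at once. The point is that a Carleson inequality extends from holomorphic functions to a class of nonnegative functions in which factorization is trivial. No Toeplitz operators, lattices, atomic decompositions or geometric descriptions of Carleson measures are used.
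\end{abstract}

\maketitle

\section{Introduction}

Let $\Bn$ be the open unit ball of $\C^n$ for the Hermitian product $\langle z,w\rangle=\sum_j z_j\bar w_j$, and write $H(\Bn)$ for the holomorphic functions on it. Lebesgue measure on $\Bn$, scaled to have mass one, is denoted by $dv$. For $\a>-1$ put $dv_\a(z)=c_\a(1-|z|^2)^\a\,dv(z)$, where $c_\a$ makes $v_\a$ a probability measure. For $0<p<\infty$ we set $L^{p,\a}=L^p(\Bn,dv_\a)$ and
$$
\|f\|_{p,\a}=\left(\int_{\Bn}|f|^p\,dv_\a\right)^{1/p}.
$$
The holomorphic members of $L^{p,\a}$ form the weighted Bergman space $A^p_\a$.

Given a positive Borel measure $\mu$ on $\Bn$ and $0<p,q<\infty$, let $\|\mu\|_{p,q,\a}$ be the least constant $C$ such that
$$
\int_{\Bn}|f|^q\,d\mu\le C\|f\|_{p,\a}^q,\qquad f\in A^p_\a,
$$
with $\|\mu\|_{p,q,\a}=\infty$ if there is none. One calls $\mu$ a \emph{$(\l,\a)$-Bergman Carleson measure} when $\|\mu\|_{p,q,\a}$ is finite for all pairs $p,q$ with $q/p=\l$.

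Inequalities of this type originate in Carleson's work on Hardy spaces \cite{Car}. For Bergman spaces, geometric descriptions of the admissible measures were obtained by Hastings \cite{H}, Cima and Wogen \cite{CW} and Luecking \cite{L0,L3}, among others. These descriptions take different forms for $\l\ge1$ and for $\l<1$. Our subject is the following characterization, due to Pau and Zhao \cite[Theorem 1.1]{PZ}, which has the same form for every $\l$.

\begin{thm}\label{main}
Let $k\ge1$, and let $0<p_i,q_i<\infty$ and $\a_i>-1$ for $1\le i\le k$. Put
\begin{equation}\label{lg}
\l=\sum_{i=1}^k\frac{q_i}{p_i},\qquad
\g=\frac1\l\sum_{i=1}^k\frac{\a_iq_i}{p_i}.
\end{equation}
A positive Borel measure $\mu$ on $\Bn$ is a $(\l,\g)$-Bergman Carleson measure if and only if, for some finite $C$,
\begin{equation}\label{prod}
\int_{\Bn}\prod_{i=1}^k|f_i|^{q_i}\,d\mu
\le C\prod_{i=1}^k\|f_i\|_{p_i,\a_i}^{q_i}
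\qquad\text{for all } f_i\in A^{p_i}_{\a_i}.
\end{equation}
Moreover, for each pair $p,q>0$ with $q/p=\l$, the least constant in \eqref{prod} is comparable to $\|\mu\|_{p,q,\g}$, with bounds independent of $\mu$.
\end{thm}

The model for this result is a theorem of Zhao \cite{Zh} on Hardy spaces of the disk, where Riesz factorization is available. In its absence, the proof in \cite{PZ} reaches the case $\l<1$ by first describing the bounded Toeplitz operators between two Bergman spaces and then studying an auxiliary nonlinear operator. Abate and Raissy \cite{AR} carried that method over to strongly pseudoconvex domains. The simplest earlier proof we know of is due to Du, Li and Wulan \cite[Theorem 2]{DLW}, who work on the disk with the wider class of regular weights. They avoid Toeplitz operators, but they rely on the geometric descriptions in both directions and treat $\l\ge 1$ and $\l<1$ separately. For $\l<1$ they combine a Berezin-type criterion, sums of atoms over a lattice, the inequalities of Kahane and Khinchine, and duality of sequence spaces.

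We argue directly from the definition, and recover factorization by giving up holomorphy. For real $t$, let $\cS_t$ consist of all functions
\begin{equation}\label{class}
u(z)=(1-|z|^2)^t\,|g_1(z)|^{s_1}\cdots|g_N(z)|^{s_N},
\qquad N\ge1,\quad g_j\in H(\Bn),\quad s_j>0.
\end{equation}
Products and positive powers of such functions are again of this form. Our key step, Lemma \ref{key}, shows that a Carleson inequality for holomorphic functions remains valid on $\cS_t$. One half of Theorem \ref{main} is then H\"older's inequality, and the other half is the identity
$$
|f(z)|^q=\prod_{i=1}^k\Big(|f(z)|^p(1-|z|^2)^{\g-\a_i}\Big)^{q_i/p_i},\qquad q/p=\l.
$$
The only theorem of Bergman space theory that we quote is the $L^r$ boundedness of the Bergman projection with absolute values on its kernel. In particular, the result on Toeplitz operators in \cite{PZ} is neither used nor reproved.

Several ingredients are borrowed. The use of H\"older's inequality, and the device of absorbing all factors but one into the measure, come from \cite[Section 3]{PZ}. Testing Carleson inequalities on random sums goes back to Luecking \cite{L3}, and here it takes the form of a classical inequality of Marcinkiewicz and Zygmund \cite{MZ}. Lemma \ref{key} itself could be deduced from the geometric descriptions by the subharmonicity technique of \cite{L0}. What we add is a direct proof of that lemma, and the observation that it yields the whole theorem.

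Section 2 collects three standard facts, and Section 3 contains the proofs of the key lemma and of Theorem \ref{main}. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and on the numerical parameters involved, never on a measure, a function or a point. If also $B\lesssim A$, we write $A\asymp B$.

\section{Preliminaries}

Throughout this section $\a>-1$. Consider the positive operator
$$
P_\a^+u(z)=\int_{\Bn}\frac{u(w)}{|1-\langle z,w\rangle|^{n+1+\a}}\,dv_\a(w),\qquad z\in\Bn.
$$
The following application of Schur's test goes back to Forelli and Rudin \cite{FR}; see \cite[Theorem 2.10]{Zhu}.

\begin{otherth}\label{FR}
If $1<r<\infty$, then $P_\a^+$ is bounded on $L^{r,\a}$.
\end{otherth}

The other two facts are also well known, but we include their proofs. The first is a form of the sub-mean value inequality.

\begin{otherl}\label{submean}
If $t\in\mathbb{R}$ and $u\in\cS_t$, then $u(z)\lesssim P_\a^+u(z)$ for every $z\in\Bn$. The constant depends only on $n$, $\a$ and $t$.
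\end{otherl}

\begin{proof}
Let $\varphi_z$ be the involutive automorphism of $\Bn$ with $\varphi_z(0)=z$. If $w=\varphi_z(\zeta)$ and $|\zeta|<1/2$, the usual formulas for $\varphi_z$ and its Jacobian \cite[Chapter 1]{Zhu} give
$$
|1-\langle z,w\rangle|\asymp 1-|w|^2\asymp 1-|z|^2,\qquad
dv(w)\asymp(1-|z|^2)^{n+1}\,dv(\zeta).
$$
With $u$ as in \eqref{class}, put $\psi=\prod_j|g_j|^{s_j}$. The function $\psi\circ\varphi_z=\exp\big(\sum_js_j\log|g_j\circ\varphi_z|\big)$ is subharmonic. Restricting the integral to the points $w$ above, we get
\[
P_\a^+u(z)\gtrsim(1-|z|^2)^t\int_{|\zeta|<1/2}\psi(\varphi_z(\zeta))\,dv(\zeta)
\gtrsim(1-|z|^2)^t\,\psi(z)=u(z).\qedhere
\]
\end{proof}

The second is the Marcinkiewicz--Zygmund inequality \cite{MZ} for the embedding of $A^p_\a$ into $L^q(\nu)$.

\begin{otherl}\label{MZ}
Let $0<p,q<\infty$, and let $\nu$ be a positive Borel measure on $\Bn$ with $\|\nu\|_{p,q,\a}<\infty$. If $h_j\in H(\Bn)$ and $F=\big(\sum_{j\ge1}|h_j|^2\big)^{1/2}$ lies in $L^{p,\a}$, then
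$$
\int_{\Bn}F^q\,d\nu\lesssim\|\nu\|_{p,q,\a}\,\|F\|_{p,\a}^q.
$$
\end{otherl}

\begin{proof}
By monotone convergence we may assume that the sum is finite. Let $\xi_j$ be independent standard complex Gaussian variables, and put $G=\sum_j\xi_jh_j$, a random element of $A^p_\a$. For each $z$, the variable $G(z)$ has the same distribution as $\xi_1F(z)$. Hence $\E|G(z)|^r=\E|\xi_1|^r\cdot F(z)^r$ for every $r>0$. The measure $\nu$ is finite because $1\in A^p_\a$, so Tonelli's theorem gives
$$
\int_{\Bn}F^q\,d\nu\asymp\E\int_{\Bn}|G|^q\,d\nu\le\|\nu\|_{p,q,\a}\;\E\|G\|_{p,\a}^q.
$$
Take $r=\max(p,q)$. By Jensen's inequality, and then Minkowski's integral inequality with exponent $r/p$,
\[
\big(\E\|G\|_{p,\a}^q\big)^{1/q}\le\big(\E\|G\|_{p,\a}^r\big)^{1/r}
\le\big\|(\E|G|^r)^{1/r}\big\|_{p,\a}\asymp\|F\|_{p,\a}.\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{The key lemma}

\begin{lemma}\label{key}
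Let $0<p,q<\infty$, $\a>-1$ and $t\in\mathbb{R}$. If $\nu$ is a positive Borel measure on $\Bn$ with $\|\nu\|_{p,q,\a}<\infty$, then
$$
\int_{\Bn}u^q\,d\nu\lesssim\|\nu\|_{p,q,\a}\,\|u\|_{p,\a}^q
\qquad\text{for all } u\in\cS_t\cap L^{p,\a}.
$$
The constant depends only on $n,p,q,\a$ and $t$.
\end{lemma}

\begin{proof}
We may assume that $p>2$. Indeed, let $m$ be the least integer with $mp>2$. Testing the hypothesis on $f^m$, for $f\in A^{mp}_\a$, shows that $\|\nu\|_{mp,mq,\a}\le\|\nu\|_{p,q,\a}$. Also $u^{1/m}\in\cS_{t/m}$, and replacing $(p,q,u)$ by $(mp,mq,u^{1/m})$ changes neither $\int u^q\,d\nu$ nor $\|u\|_{p,\a}^q$.

Put $F=\big(P_\a^+(u^2)\big)^{1/2}$. Lemma \ref{submean}, applied to $u^2\in\cS_{2t}$, and Theorem \ref{FR}, with $r=p/2$, give
\begin{equation}\label{major}
u\lesssim F\ \text{ on }\Bn,\qquad \|F\|_{p,\a}\lesssim\|u\|_{p,\a}.
\end{equation}
We check that $F$ has the form required in Lemma \ref{MZ}. Since $p>2$, we have $u\in L^{2,\a}$. Take an orthonormal basis $\{e_j\}$ of $L^{2,\a}$ and set
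$$
h_j(z)=\int_{\Bn}\frac{u(w)}{(1-\langle z,w\rangle)^{(n+1+\a)/2}}\;\overline{e_j(w)}\,dv_\a(w).
$$
Each $h_j$ is holomorphic on $\Bn$, because $u\bar e_j\in L^{1,\a}$. Parseval's identity says that
$$
\sum_j|h_j(z)|^2=\int_{\Bn}\frac{u(w)^2}{|1-\langle z,w\rangle|^{n+1+\a}}\,dv_\a(w)=F(z)^2
$$
at every point $z\in\Bn$. Therefore, by \eqref{major} and Lemma \ref{MZ},
\[
\int_{\Bn}u^q\,d\nu\lesssim\int_{\Bn}F^q\,d\nu
\lesssim\|\nu\|_{p,q,\a}\,\|F\|_{p,\a}^q
\lesssim\|\nu\|_{p,q,\a}\,\|u\|_{p,\a}^q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix any $p,q>0$ with $q/p=\l$, and let $M\in[0,\infty]$ be the least constant in \eqref{prod}. It is enough to show that $M\asymp\|\mu\|_{p,q,\g}$. By \eqref{lg}, the positive numbers $\theta_i=q_i/(\l p_i)$ satisfy $\sum_i\theta_i=1$ and $\sum_i\theta_i\a_i=\g$. In particular, $\g>-1$.

\subsubsection{\textbf{The Carleson condition implies \eqref{prod}}}
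Suppose that $\|\mu\|_{p,q,\g}<\infty$. Given $f_i\in A^{p_i}_{\a_i}$, let $u=\prod_i|f_i|^{q_i/q}\in\cS_0$. By H\"older's inequality,
$$
\|u\|_{p,\g}^q
=\left(c_\g\int_{\Bn}\prod_{i=1}^k\Big(|f_i(z)|^{p_i}(1-|z|^2)^{\a_i}\Big)^{\theta_i}dv(z)\right)^{\l}
\lesssim\prod_{i=1}^k\|f_i\|_{p_i,\a_i}^{q_i}.
$$
The left side of \eqref{prod} equals $\int u^q\,d\mu$, so Lemma \ref{key} gives $M\lesssim\|\mu\|_{p,q,\g}$.

\subsubsection{\textbf{\eqref{prod} implies the Carleson condition}}
Suppose that $M<\infty$. Given $f\in A^p_\g$, define
$$
u_i(z)=\Big(|f(z)|^p(1-|z|^2)^{\g-\a_i}\Big)^{1/p_i},\qquad 1\le i\le k.
$$
Then $u_i\in\cS_{(\g-\a_i)/p_i}$, and
\begin{equation}\label{factor}
\prod_{i=1}^ku_i^{q_i}=|f|^q,\qquad
\|u_i\|_{p_i,\a_i}^{p_i}=\frac{c_{\a_i}}{c_\g}\,\|f\|_{p,\g}^p.
\end{equation}
Lemma \ref{key} lets us replace $|f_i|$ by $u_i$ in \eqref{prod}, one index at a time. Explicitly, for $0\le j\le k$ and all $f_i\in A^{p_i}_{\a_i}$, $i>j$, we have
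\begin{equation}\label{swap}
\int_{\Bn}\prod_{i\le j}u_i^{q_i}\prod_{i>j}|f_i|^{q_i}\,d\mu
\lesssim M\prod_{i\le j}\|u_i\|_{p_i,\a_i}^{q_i}\prod_{i>j}\|f_i\|_{p_i,\a_i}^{q_i}.
\end{equation}
For $j=0$ this is \eqref{prod}. If it holds for $j-1$, then the measure $d\nu=\prod_{i<j}u_i^{q_i}\prod_{i>j}|f_i|^{q_i}\,d\mu$ satisfies
$$
\|\nu\|_{p_j,q_j,\a_j}\lesssim M\prod_{i<j}\|u_i\|_{p_i,\a_i}^{q_i}\prod_{i>j}\|f_i\|_{p_i,\a_i}^{q_i},
$$
and Lemma \ref{key}, applied to $\nu$ and $u_j$, gives it for $j$. By \eqref{factor}, the case $j=k$ of \eqref{swap} reads
$$
\int_{\Bn}|f|^q\,d\mu\lesssim M\prod_{i=1}^k\|f\|_{p,\g}^{pq_i/p_i}=M\,\|f\|_{p,\g}^q.
$$
Thus $\|\mu\|_{p,q,\g}\lesssim M$, and Theorem \ref{main} follows. \qed

\medskip
\noindent\emph{Remark.}
We did not assume the known fact that the finiteness of $\|\mu\|_{p,q,\a}$ depends on $p$ and $q$ only through $q/p$. That fact, usually read off from the geometric descriptions, is the case $k=1$ of the estimate just proved.

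\end{document}
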